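\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cmll}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\BV}{\mathsf{BV}}
\newcommand{\seq}{\mathbin{\triangleleft}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\ai}{\mathsf{ai}{\downarrow}}
\newcommand{\qd}{\mathsf{q}{\downarrow}}
\newcommand{\sw}{\mathsf{s}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\coNP}{\mathbf{coNP}}
\newcommand{\Stwo}{\mathbf{\Sigma_2^p}}
\newcommand{\Ptwo}{\mathbf{\Pi_2^p}}
\newcommand{\mm}{\mathord{-}}
\newcommand{\pp}{\mathord{+}}

\title[Short Proofs on System BV and Pomset Logic]
{Orientations and Forbidden Pairs:\\ Short Proofs on System BV and Pomset Logic}
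\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguy\~{\^e}n and Stra{\ss}burger proved that system $\BV$ is properly contained in pomset logic, and that provability in pomset logic is $\Stwo$-complete. We give short, self-contained proofs of both theorems, based on two lemmas. The first says that however the tensors of a $\BV$ theorem are turned into seqs, the resulting precedence between axiom links is acyclic. The second says that pomset correctness can express the absence of a directed cycle avoiding forbidden pairs of arcs. The separating formula is the encoding of a $4$-cycle, and its unprovability in $\BV$ is read off a table with four rows. The same encoding, applied to the usual graph of a CNF, gives the complexity result.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Retor\'e's pomset logic~\cite{Ret97,Ret21} and Guglielmi's system $\BV$~\cite{Gug07} both add a self-dual non-commutative connective, called \emph{seq}, to multiplicative linear logic with mix. The first is defined by a correctness criterion on proof nets, the second by rules of deep inference. It has long been known that the theorems of $\BV$ are theorems of pomset logic~\cite{Ret99,Str03}, and for about twenty years the converse was expected to hold as well.

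Nguy\~{\^e}n and Stra{\ss}burger~\cite{NS22,NS23} refuted this with a formula $Q$ on eight variables. Their proof passes through two unit-free variants of $\BV$. After using the symmetries of $Q$, it lists nineteen possible last inferences and exhibits a cycle in the premise of each. They also showed that provability in pomset logic is $\Stwo$-complete, whereas provability in $\BV$ is $\NP$-complete~\cite{Kah08}. For this they superpose two graphs into a digraph with a perfect matching, translate that digraph into a sequent, and then extend both constructions to graphs with switchings.

This paper reproves the separation theorem and the $\Stwo$-completeness theorem at full strength. We keep the formula $Q$, and the idea of examining the last inference of a hypothetical proof. The rest goes as follows.
\begin{itemize}
\item In Section~\ref{sec:sound}, we prove an acyclicity lemma for $\BV$, using a three-element algebra taken from Retor\'e's coherence semantics. The inclusion of $\BV$ in pomset logic follows in a few lines.
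\item In Section~\ref{sec:networks}, we encode digraphs with forbidden pairs of arcs as formulas. The formula $Q$ encodes a $4$-cycle, which makes its correctness evident.
\item In Section~\ref{sec:unprovable}, we show that $Q$ is not provable in $\BV$. We work in $\BV$ itself, with one argument for each of the two rules $\qd$ and $\sw$.
\item In Section~\ref{sec:complexity}, a single application of the same encoding shows that correctness is $\coNP$-complete. Identifying some atoms then shows that provability is $\Stwo$-complete.
\end{itemize}
We use neither cut elimination, nor splitting, nor any other theorem about the two logics. The only imported results are the completeness of two standard satisfiability problems, needed in Section~\ref{sec:complexity}.

\section{Preliminaries on \texorpdfstring{$\BV$}{BV} and Pomset Logic}

We recall the definitions used in~\cite{NS23}.

\subsection{Formulas and their Graphs}

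An \emph{atom} is a propositional variable $a$ or its dual $a^\perp$. \emph{Formulas} are built from atoms and the unit $\unit$ with the binary connectives $\otimes$ (\emph{tensor}), $\parr$ (\emph{par}) and $\seq$ (\emph{seq}). The congruence $\equiv$ is generated by the associativity of all three connectives, the commutativity of $\otimes$ and $\parr$, and the equations making $\unit$ a two-sided unit for all three. A formula is \emph{empty} if it contains no atom, in which case it is equivalent to $\unit$.

\begin{defi}
The \emph{graph} of a formula has the atom occurrences as vertices. There is an \emph{$R$-edge} from $x$ to $y\neq x$ when the smallest subformula containing both is a tensor, or is a seq with $x$ in its left argument.
\end{defi}

The equations defining $\equiv$ leave the graph unchanged. A sequent of pomset logic has the same graph as the formula obtained by reading its two separators as $\parr$ and $\seq$, so it is enough to consider formulas.

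\subsection{Proof Nets}

A \emph{linking} of a formula is a partition of its atom occurrences into pairs of dual atoms. The pairs are the \emph{links}, and each link has two \emph{ends}. A formula is \emph{balanced} if each of its variables occurs exactly once positively and once negatively. It then has exactly one linking.

\begin{defi}
Given a formula and a linking, an \emph{\ae-cycle} (alternating elementary cycle) is a cyclic sequence of distinct occurrences $x_0,\dots,x_{2n-1}$, with $n\geq1$, such that for all $i$ the pair $\{x_{2i},x_{2i+1}\}$ is a link and there is an $R$-edge from $x_{2i+1}$ to $x_{2i+2}$. A \emph{chord} is an $R$-edge between two of these occurrences that are not cyclically consecutive. The linking is \emph{correct} if every \ae-cycle has a chord. A formula is \emph{provable in pomset logic} if it has a correct linking.
\end{defi}

\subsection{System \texorpdfstring{$\BV$}{BV}}

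A \emph{proof} in $\BV$ is a sequence of formulas that starts with $\unit$. Each step either replaces a formula by an equivalent one, or applies one of the following rules inside an arbitrary context $S\{\cdot\}$:
\[
\ai\,\frac{\unit}{a\parr a^\perp}
\qquad\qquad
\sw\,\frac{(A\parr C)\otimes B}{(A\otimes B)\parr C}
\qquad\qquad
\qd\,\frac{(A\parr C)\seq(B\parr D)}{(A\seq B)\parr(C\seq D)}
\]
Every atom occurrence is created by an instance of $\ai$ and can be followed down to the last formula, the \emph{conclusion}. Pairing the occurrences that were created together gives the \emph{linking of the proof}.

\section{Separating \texorpdfstring{$\BV$}{BV} from Pomset Logic}

The goal of this section is the following theorem.

\begin{thm}[\cite{NS22,NS23}]\label{thm:main}
Every formula provable in $\BV$ is provable in pomset logic, and the converse fails.
\end{thm}

\subsection{Proofs in \texorpdfstring{$\BV$}{BV} are Correct}\label{sec:sound}

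\begin{defi}
An \emph{orientation} $F^\circ$ of a formula $F$ is obtained by replacing each tensor $A\otimes B$, independently of the others, by $A\seq B$ or by $B\seq A$. Given a linking, the \emph{precedence graph} of $F^\circ$ has the links as vertices. It has an arrow $\lambda\to\mu$ when $F^\circ$ has an $R$-edge from an end of $\lambda$ to an end of $\mu$. We allow $\lambda=\mu$, and loops count as cycles.
\end{defi}

\begin{lem}\label{lem:acyclic}
Let $F$ be the conclusion of a $\BV$ proof, with the linking of that proof. Then the precedence graph of every orientation of $F$ is acyclic.
\end{lem}

\begin{proof}
Interpret the connectives on the chain $\mm<0<\pp$. The value $0$ interprets $\unit$ and is a two-sided unit for all three operations, and for $x,y\neq0$ we put
\[
x\otimes y=\min(x,y),\qquad x\parr y=\max(x,y),\qquad x\seq y=x.
\]
These operations are monotone and satisfy the equations defining $\equiv$. They return $0$ only when both arguments are $0$. Moreover $x\otimes y$ is at most $x\seq y$ and at most $y\seq x$. The rules $\sw$ and $\qd$ become valid inequalities:
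\begin{itemize}
\item $(x\parr z)\otimes y\leq(x\otimes y)\parr z$. If $z=0$, or if $z=\mm$ and $x=\pp$, both sides equal $x\otimes y$. If $z=\pp$, the right side is $\pp$. Otherwise the left side is $\mm$.
\item $(x\parr z)\seq(y\parr w)\leq(x\seq y)\parr(z\seq w)$. If $x=z=0$, the two sides are equal. If $x$ or $z$ is $\pp$, the right side is $\pp$. Otherwise the left side is $\mm$.
\end{itemize}
Assign values to the occurrences so that the ends of each link receive either $0,0$ or $\pp,\mm$. Then $\ai$ replaces $0$ by $0$ or $\pp$, so the value never decreases along the proof. Hence $F$ has value at least $0$, and so does every orientation $F^\circ$.

Suppose that the precedence graph of $F^\circ$ has a cycle, which we take to be simple. Each link on it has an end that is the target of an $R$-edge from the previous link. Give this end the value $\pp$ and the other end the value $\mm$, and give $0$ to all remaining occurrences. The value of $F^\circ$ is not $0$, so it is $\pp$.

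But a tensor-free formula of value $\pp$ always contains an occurrence of value $\pp$ that receives no $R$-edge from a nonzero occurrence. To find it, descend from the root: at a par, enter an argument of value $\pp$; at a seq, enter the left argument unless its value is $0$, in which case enter the right one. In our assignment every occurrence of value $\pp$ does receive such an edge, a contradiction.
\end{proof}

\begin{prop}\label{prop:sound}
The linking of every $\BV$ proof is correct.
\end{prop}

\begin{proof}
Suppose that $x_0,\dots,x_{2n-1}$ is a chordless \ae-cycle. Whenever one of its $R$-edges $(x_{2i+1},x_{2i+2})$ comes from a tensor, orient that tensor in the direction of the edge. No tensor is oriented in both ways. Otherwise the sources of the two edges would lie in opposite arguments of the tensor, hence be joined by an $R$-edge, and this would be a chord because both have odd positions. Orient the other tensors arbitrarily. All $R$-edges of the cycle survive, so its links form a cycle in the precedence graph. This contradicts Lemma~\ref{lem:acyclic}.
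\end{proof}

\subsection{From Forbidden Pairs to Formulas}\label{sec:networks}

\begin{defi}
A \emph{network} $N$ is a finite directed multigraph whose arcs are partitioned into \emph{forbidden pairs} $\{e,\bar e\}$. A simple directed cycle of $N$ is \emph{admissible} if it contains at most one arc of each pair.

For each arc $e$ take two variables $s_e$ and $t_e$, standing for its start and its tip. The formula $F(N)$ is the par of the following \emph{components}, one for each node $u$ and one for each forbidden pair:
\[
J_u=\Big(\bigparr_{e\text{ enters }u}t_e^\perp\Big)\seq\Big(\bigparr_{e\text{ leaves }u}s_e^\perp\Big),
\qquad
G_{\{e,\bar e\}}=(t_{\bar e}\seq s_e)\otimes(t_e\seq s_{\bar e}).
\]
A par of no formulas is $\unit$. Note that $F(N)$ is balanced.
\end{defi}

\begin{lem}\label{lem:network}
The linking of $F(N)$ is correct if and only if $N$ has no admissible cycle.
\end{lem}

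\begin{proof}
No $R$-edge enters an atom $t_e^\perp$, and none leaves an atom $s_e^\perp$. So an \ae-cycle can cross links only in the directions $s_e^\perp,s_e$ and $t_e,t_e^\perp$. Its $R$-edges therefore go from atoms of the form $s$ or $t^\perp$ to atoms of the form $t$ or $s^\perp$. The only such edges go from $s_e$ to $t_e$, or from $t_e^\perp$ to $s_f^\perp$ where $f$ leaves the node that $e$ enters. Thus every \ae-cycle is a concatenation of blocks
\[
s_e^\perp,\ s_e,\ t_e,\ t_e^\perp
\]
along a closed walk of $N$. If this walk uses both $e$ and $\bar e$, the $R$-edge from $s_e$ to $s_{\bar e}$ is a chord. So a chordless \ae-cycle yields a closed walk with no forbidden pair, and this walk contains an admissible cycle.

Conversely, the blocks along an admissible cycle form an \ae-cycle that meets each component either not at all or in two consecutive occurrences. There are no $R$-edges between different components, so it has no chord.
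\end{proof}

Now let $N$ be the directed cycle with arcs $e_0,e_1,e_2,e_3$ in this order, where opposite arcs form the forbidden pairs. Write $p_{2k}$ for $t_{e_k}$ and $p_{2k+1}$ for $s_{e_{k+1}}$, the subscripts of $e$ being taken modulo $4$ and those of $p$ modulo $8$. For even $i$ put
\[
K_i=p_i\seq p_{i+3}\qquad\text{and}\qquad L_i=p_i^\perp\seq p_{i+1}^\perp .
\]
Then $F(N)$ is, up to $\equiv$, the formula
\begin{equation}\label{eq:Q}
Q=(K_0\otimes K_4)\parr(K_2\otimes K_6)\parr L_0\parr L_2\parr L_4\parr L_6 .
\end{equation}
This is the formula of~\cite{NS22,NS23}, where $p_0,\dots,p_7$ are called $a,h,e,b,c,f,g,d$.

\begin{prop}\label{prop:Qpomset}
The formula $Q$ is provable in pomset logic.
\end{prop}

\begin{proof}
The only cycle of $N$ contains a forbidden pair, so Lemma~\ref{lem:network} applies.
\end{proof}

\subsection{The Formula \texorpdfstring{$Q$}{Q} is not Provable in \texorpdfstring{$\BV$}{BV}}\label{sec:unprovable}

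We write $i$ for the link $\{p_i,p_i^\perp\}$ and call $i$ the \emph{index} of its two atoms. The shift $i\mapsto i+2$ preserves $Q$ up to $\equiv$ and permutes $K_0,K_2,K_4,K_6$ cyclically. Here are the four orientations of $Q$, each with some arrows of its precedence graph. Each row is the shift of the row above it.
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
\sigma_1 & K_0\seq K_4,\quad K_6\seq K_2 & \{6,0\}\to1\to2\to3\to4\to\{5,7\}\\[.4ex]
\sigma_3 & K_0\seq K_4,\quad K_2\seq K_6 & \{0,2\}\to3\to4\to5\to6\to\{7,1\}\\[.4ex]
\sigma_5 & K_4\seq K_0,\quad K_2\seq K_6 & \{2,4\}\to5\to6\to7\to0\to\{1,3\}\\[.4ex]
\sigma_7 & K_4\seq K_0,\quad K_6\seq K_2 & \{4,6\}\to7\to0\to1\to2\to\{3,5\}
\end{array}
\]
The rows are almost total orders. This leaves very little room for the new edges that an inference adds when it is read from conclusion to premise.

\begin{lem}\label{lem:table}
If the arrow $i\to j$ can be added to each of the four rows without creating a cycle, then $i$ is even and $j\in\{i+1,i+3\}$.
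\end{lem}

\begin{proof}
Clearly $i\neq j$. If $j$ is even, the rows $\sigma_{j+1}$ and $\sigma_{j+3}$ between them contain paths from $j$ to all other indices, so no $i$ is possible. If $j$ is odd, the row $\sigma_j$ contains paths from $j$ to all other indices except $j-1$ and $j-3$.
\end{proof}

\begin{prop}\label{prop:QBV}
The formula $Q$ is not provable in $\BV$.
\end{prop}

\begin{proof}
Suppose it is. Consider the last step of a proof whose premise $P$ is not equivalent to its conclusion $Q'$. Then $P$ is provable and $Q'\equiv Q$. Once units are erased, $Q'$ can differ from $Q$ only in the order and bracketing of the six components and in the order of the arguments of the two tensors. In particular the step is not an instance of $\ai$.

So the step is an instance of $\qd$ or $\sw$, with conclusion $Q'=S\{X\parr Y\}$. Both $X$ and $Y$ are nonempty, since otherwise $P\equiv Q'$. Hence each of them is, up to units, a par of one or more components of $Q$.

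Each $\sigma_j$ gives an orientation of $Q'$, in which tensors with an empty argument may be oriented as we please. This gives an orientation of $P$: the rule $\qd$ affects no tensor, and for $\sw$ we orient $(A\parr C)\otimes B$ in the same direction as $A\otimes B$. Every $R$-edge of the oriented $Q'$ is still present in the oriented $P$. So the precedence graph of the latter contains the row $\sigma_j$, and it is acyclic by Lemma~\ref{lem:acyclic}.

\smallskip
\emph{The rule $\qd$.} Here $X=A\seq B$, $Y=C\seq D$ and $P=S\{U\seq W\}$, where $U=A\parr C$ and $W=B\parr D$. Both $U$ and $W$ are nonempty, since otherwise $P\equiv Q'$. In all four orientations, every atom of $U$ has an $R$-edge to every atom of $W$. By Lemma~\ref{lem:table}, all indices in $U$ are even and all indices in $W$ are odd.

A tensor component in $X$ or $Y$ would lie within one of $A,B,C,D$, which is impossible as it has indices of both parities. So $X$ contains some $L_i$, and $Y$ contains some $L_k$ with $k\neq i$. By parity, $p_i^\perp$ and $p_k^\perp$ are in $U$, while $p_{i+1}^\perp$ and $p_{k+1}^\perp$ are in $W$. Lemma~\ref{lem:table}, applied to the arrows $i\to k+1$ and $k\to i+1$, gives $k=i+2$ and $i=k+2$. This is impossible modulo $8$.

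\smallskip
\emph{The rule $\sw$.} Here $X=A\otimes B$, $Y=C$ and $P=S\{(A\parr C)\otimes B\}$. The formula $B$ is nonempty, since otherwise $P\equiv Q'$. If $A$ is empty, we may put $A\parr C$ before $B$ in all four orientations. Then all indices in $C$ are even by Lemma~\ref{lem:table}, although $C$ contains a component and every component has an odd index.

So $A\otimes B$ is a tensor component, and after a shift we may assume that $A\equiv K_0$ and $B\equiv K_4$. Let $i$ be an index occurring in $C$. Under $\sigma_3$ we have the arrow $i\to4$, so $i\in\{0,2,3\}$. Under $\sigma_5$ we have the arrow $7\to i$, so $i\in\{0,1,3\}$. Hence only the indices $0$ and $3$ occur in $C$. But no component of $Q$ has all its indices in $\{0,3\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:sound} gives the inclusion, and Propositions~\ref{prop:Qpomset} and~\ref{prop:QBV} show that it is strict.
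\end{proof}

\section{Complexity of Pomset Logic}\label{sec:complexity}

We use two classical facts. Deciding whether a Boolean formula $\varphi$ in conjunctive normal form (CNF) is satisfiable is $\NP$-complete~\cite{Coo71}. Deciding, given a CNF $\varphi$ and a subset $Z$ of its variables, whether every assignment of $Z$ extends to a satisfying assignment of $\varphi$ is $\Ptwo$-complete~\cite{Wra76}.

\subsection{Correctness is \texorpdfstring{$\coNP$}{coNP}-Complete}

\begin{thm}[\cite{Ngu19,NS23}]\label{thm:conp}
It is $\coNP$-complete to decide whether a given linking of a given formula is correct.
\end{thm}

Let $\varphi$ have variables $z_1,\dots,z_n$, with $n\geq1$, and clauses $C_1,\dots,C_m$. By adding the clauses $z_i\lor\lnot z_i$, we may assume that every literal occurs. The network $N_\varphi$ is a ring of $n+m$ layers, between nodes $u_0,u_1,\dots,u_{n+m}=u_0$:
\begin{itemize}
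\item For each variable $z_i$, there are two paths $P_{z_i}$ and $P_{\lnot z_i}$ from $u_{i-1}$ to $u_i$, whose inner nodes are new. The path $P_l$ has one arc for each clause containing the opposite literal $\lnot l$.
\item For each clause $C_j$ and each literal $l\in C_j$, there is one arc from $u_{n+j-1}$ to $u_{n+j}$. It forms a forbidden pair with the arc of $P_{\lnot l}$ that belongs to $C_j$.
\end{itemize}

\begin{lem}\label{lem:sat}
An assignment satisfies $\varphi$ if and only if some admissible cycle of $N_\varphi$ follows the paths $P_l$ of all the literals $l$ that it makes true.
\end{lem}

\begin{proof}
A simple cycle goes once around the ring. It consists of a choice of one path for each variable, which we read as an assignment, and of one literal in each clause. It contains a forbidden pair exactly when one of the chosen literals is false under that assignment.
\end{proof}

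\begin{proof}[Proof of Theorem~\ref{thm:conp}]
A chordless \ae-cycle is a certificate of incorrectness that can be checked in polynomial time. For hardness, the formula $F(N_\varphi)$ is computable in polynomial time, and by Lemmas~\ref{lem:network} and~\ref{lem:sat} its linking is correct exactly when $\varphi$ is unsatisfiable.
\end{proof}

\subsection{Provability is \texorpdfstring{$\Stwo$}{Sigma2p}-Complete}

\begin{thm}[\cite{NS23}]\label{thm:sigma}
It is $\Stwo$-complete to decide whether a given formula is provable in pomset logic.
\end{thm}

\begin{proof}
For membership, guess a linking and test its correctness with an $\NP$ oracle.

For hardness, let $\varphi$ and $Z$ be given. For $z_i\in Z$, exactly two arcs of $N_\varphi$ leave $u_{i-1}$, namely the first arcs $e_i$ of $P_{z_i}$ and $f_i$ of $P_{\lnot z_i}$. The component $J_{u_{i-1}}$ of $F(N_\varphi)$ thus has the form $T_i\seq(s_{e_i}^\perp\parr s_{f_i}^\perp)$. Take a new variable $r_i$, replace this component by
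\[
(T_i\seq r_i^\perp)\parr r_i^\perp,
\]
and rename both $s_{e_i}$ and $s_{f_i}$ to $r_i$ in the tensor components. Doing so for all $z_i\in Z$ produces a formula $F^*$ in polynomial time.

In $F^*$, each $r_i$ and each $r_i^\perp$ occurs twice, and every other atom occurs once. So the linkings of $F^*$ correspond bijectively to the assignments $\alpha$ of $Z$. We let $\alpha(z_i)$ be true if the $r_i^\perp$ in $T_i\seq r_i^\perp$ is linked to the former $s_{e_i}$, and false if it is linked to the former $s_{f_i}$.

Let $N_\alpha$ be obtained from $N_\varphi$ as follows. For each $z_i\in Z$, take the arc $f_i$ if $\alpha(z_i)$ is true and the arc $e_i$ otherwise, and move its start to a new node that no arc enters. The component of this new node has the form $\unit\seq s^\perp\equiv s^\perp$. Hence $F^*$, with the linking $\alpha$, has the same graph and the same links as $F(N_\alpha)$.

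The admissible cycles of $N_\alpha$ are those of $N_\varphi$ that avoid the moved arcs. By Lemmas~\ref{lem:network} and~\ref{lem:sat}, the linking $\alpha$ is therefore correct if and only if $\alpha$ does not extend to a satisfying assignment of $\varphi$. So $F^*$ is provable exactly when $(\varphi,Z)$ is a negative instance of the $\Ptwo$-complete problem above.
\end{proof}

\section{Conclusion}

Both theorems come from one observation about tensors: a chordless cycle can cross a tensor in either direction, but not in both. On the $4$-cycle this gives a correct formula whose four orientations leave no room for an inference of $\BV$. On the network of a CNF it expresses that a variable cannot be both true and false.

\subsection{Related work}

The three values in Lemma~\ref{lem:acyclic} are strict incoherence, equality and strict coherence, and the three operations are the tables defining the connectives on coherence spaces. Retor\'e proved that a proof structure is correct exactly when its interpretation in coherence spaces is a clique; see~\cite{Ret97b} for the multiplicative case and~\cite{Ret21} for pomset logic. Section~\ref{sec:sound} is in substance a direct version of the part of his argument that we need. Orientations are close in spirit to the reading of correctness as absence of causal loops, due to Simmons and Kissinger~\cite{SK24}, who also give a causal interpretation of a separating formula. What we add is the use of the four orientations of $Q$ to exclude all inferences uniformly.

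Paths avoiding forbidden pairs, and their $\NP$-hardness by a layered reduction from satisfiability, go back to Gabow, Maheshwari and Osterweil~\cite{GMO76}. Three ingredients of our encoding have counterparts in~\cite{Ngu19,NS23}: a seq of two negative atoms as a one-way connection, the layers for clauses and variables, and a spare copy of an atom that lets the linking disable an edge. It is also observed in~\cite{NS23} that their translation of a four-vertex matched digraph is close to $Q$. Representing each forbidden pair by a tensor is what removes the need for the intermediate problems on matchings and switchings.

\subsection{Open problems}

We leave two questions. For which networks $N$ is $F(N)$ provable in $\BV$? Is there a formula with fewer than eight links that separates the two logics?

\begin{thebibliography}{GMO76}

\bibitem[Coo71]{Coo71}
S.~A. Cook.
The complexity of theorem-proving procedures.
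In \emph{STOC 1971}, pages 151--158. ACM, 1971.

\bibitem[GMO76]{GMO76}
H.~N. Gabow, S.~N. Maheshwari, and L.~J. Osterweil.
On two problems in the generation of program test paths.
\emph{IEEE Transactions on Software Engineering}, SE-2(3):227--231, 1976.

\bibitem[Gug07]{Gug07}
A.~Guglielmi.
A system of interaction and structure.
\emph{ACM Transactions on Computational Logic}, 8(1), 2007.

\bibitem[Kah08]{Kah08}
O.~Kahramano\u{g}ullar{\i}.
System BV is NP-complete.
\emph{Annals of Pure and Applied Logic}, 152:107--121, 2008.

\bibitem[Ngu19]{Ngu19}
L.~T.~D. Nguy\~{\^e}n.
Complexity of correctness for pomset logic proof nets.
arXiv:1912.10606, 2019.

\bibitem[NS22]{NS22}
L.~T.~D. Nguy\~{\^e}n and L.~Stra{\ss}burger.
BV and pomset logic are not the same.
In \emph{CSL 2022}, LIPIcs. Schloss Dagstuhl, 2022.

\bibitem[NS23]{NS23}
L.~T.~D. Nguy\~{\^e}n and L.~Stra{\ss}burger.
A system of interaction and structure III: The complexity of BV and pomset logic.
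\emph{Logical Methods in Computer Science}, 19(4):25:1--25:60, 2023. arXiv:2209.07825.

\bibitem[Ret97a]{Ret97}
C.~Retor\'e.
Pomset logic: a non-commutative extension of classical linear logic.
In \emph{TLCA 1997}, LNCS 1210, pages 300--318. Springer, 1997.

\bibitem[Ret97b]{Ret97b}
C.~Retor\'e.
A semantic characterisation of the correctness of a proof net.
\emph{Mathematical Structures in Computer Science}, 7(5):445--452, 1997.

\bibitem[Ret99]{Ret99}
C.~Retor\'e.
Pomset logic as a calculus of directed cographs.
Research Report 3714, INRIA, 1999.

\bibitem[Ret21]{Ret21}
C.~Retor\'e.
Pomset logic: the other approach to noncommutativity in logic.
In \emph{Joachim Lambek: The Interplay of Mathematics, Logic, and Linguistics}. Springer, 2021. arXiv:2001.02155.

\bibitem[SK24]{SK24}
W.~Simmons and A.~Kissinger.
A complete logic for causal consistency.
arXiv:2403.09297, 2024.

\bibitem[Str03]{Str03}
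L.~Stra{\ss}burger.
\emph{Linear Logic and Noncommutativity in the Calculus of Structures}.
PhD thesis, Technische Universit\"at Dresden, 2003.

\bibitem[Wra76]{Wra76}
C.~Wrathall.
Complete sets and the polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3(1):23--33, 1976.

\end{thebibliography}

\end{document}
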